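\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}{Hypothesis}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}

\title{Nonlinear Stability of Periodic Solutions and Spiral Waves in Lambda-Omega Lattice Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that periodic solutions of weakly coupled Lambda-Omega systems on $\Z^2$ are nonlinearly stable against all small bounded perturbations, provided that their phase differences satisfy an explicit sign condition. The frequency may depend on the amplitude, and we assume neither linear decay estimates nor any localization of the solution. For constant frequency we obtain the optimal rate of decay from $\ell^q$ to $\ell^p$ for all $1\le q\le p\le\infty$, together with optimal gradient rates. We then construct rotating waves and prove their stability unconditionally. When the frequency depends weakly but nondegenerately on the amplitude, these waves are Archimedean spirals, and every nearby solution converges exponentially to a phase shift of the spiral on a linearly expanding region. The main tool is that the linearized slow flow, which has no maximum principle, becomes a Markov kernel when composed with one resolvent.
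\end{abstract}

\section{Introduction}

A lattice dynamical system attaches an ordinary differential equation to each site of a lattice and couples it to the equations at nearby sites. A basic model of an oscillatory medium of this kind is the Lambda-Omega system
\begin{equation}\label{LDS}
\dot z_x=\alpha\sum_{y\sim x}(z_y-z_x)+z_x[\lambda(|z_x|)+\ii\omega(|z_x|)],\qquad x\in\Z^2 .
\end{equation}
Here $z_x\in\mathbb C$, the sum is over the four nearest neighbours of $x$, the coupling $\alpha>0$ is small, and each uncoupled site has an attracting cycle $|z_x|=a$. The system has synchronous solutions, plane waves and rotating waves. Their linearizations have no spectral gap, and \eqref{LDS} has no comparison principle.

For finite networks, Ermentrout \cite{Erm} derived stability from the positivity of the linearized phase coupling. Bramburger used random walks to extend this to infinite systems of phase equations, first with symmetric weights \cite{B3} and then with weights whose antisymmetric part is summable \cite{B4}. The work closest to ours is \cite{B}, which treats \eqref{LDS} itself. Its main theorem gives algebraic decay of perturbations that are small in $\ell^1$, under three assumptions: $\omega$ is independent of the amplitude, a certain semigroup decays at prescribed rates, and the amplitudes satisfy a summability condition. For the rotating waves of \cite{B1,B2} the last condition is supported there by numerics and heuristics. Non-constant $\omega$ and data in $\ell^q$, $q>1$, are posed there as open problems.

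We remove all three assumptions and address both problems. Our only structural hypothesis is a uniform version of Ermentrout's sign condition, and perturbations need only be small in $\ell^\infty$. We verify the condition for rotating waves. When $\omega'(a)\ne0$ such waves cannot have the frequency $\omega(a)$ at which they are sought in \cite{B2}, so we construct them afresh. We also show that the gradient rates assumed in \cite{B} are unattainable, and we find the correct ones.

In continuous space, Lambda-Omega spirals and their frequency selection are studied in \cite{KH,Hagan,ABS}, and \cite{SS} develops a general spectral theory of spirals. Nonlinear stability is known for spectrally stable one-dimensional sources \cite{BNSZ} and, against bounded perturbations, for wave trains \cite{dR}. We know of no earlier nonlinear stability theorem for an Archimedean spiral of a Lambda-Omega system on an unbounded domain.

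The proof starts by separating the fast and slow parts of the linearization. The slow part is the generator $L$ of a random walk, except that some of its small jump rates can be negative. We show that $e^{\tau L}(1-h'L)^{-1}$ is nevertheless a stochastic matrix for a fixed $h'>0$ and all $\tau\ge0$. This is related in spirit to eventual positivity \cite{DGK}. The rows of this matrix serve as weights in an energy estimate whose dissipation, a Carleson-type quantity as in \cite{KT}, absorbs the whole nonlinearity. No decay is needed to close the argument.

Section~\ref{sec:spaces} fixes notation, Section~\ref{sec:main} states the results, and Section~\ref{sec:app} applies them and compares them with \cite{B}. The linear theory is in Section~\ref{sec:lin} and the nonlinear theory in Section~\ref{sec:nonlin}. Section~\ref{sec:rot} treats rotating waves, and Section~\ref{sec:disc} lists what remains open.

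\section{Spatial Settings}\label{sec:spaces}

We write $|x|=|x_1|+|x_2|$, $\|\cdot\|_p$ for the norm of $\ell^p=\ell^p(\Z^2)$, and $\langle f,g\rangle=\sum_xf_xg_x$. Absolute values and inequalities of sequences and matrices are entrywise. A matrix is \emph{stochastic} if it is nonnegative and fixes the constant sequence $\one$.

An \emph{edge field} is a family $\xi_{xy}=-\xi_{yx}$ indexed by neighbouring sites. Put
\[
|\xi|_x=\max_{y\sim x}|\xi_{xy}|,\qquad (\dv\xi)_x=\sum_{y\sim x}\xi_{xy},\qquad(\nabla f)_{xy}=f_y-f_x,\qquad\Delta=\dv\nabla .
\]
The semi-norm $Q_p(f)$ of \cite{B} is equivalent to $\|\nabla f\|_p$. We use the Sobolev and Nash inequalities
\begin{equation}\label{sob}
\|f\|_2\le C\|\nabla f\|_1,\qquad \|f\|_2^2\le C\|\nabla f\|_2\|f\|_1\qquad(f\in\ell^1).
\end{equation}
We also use the standard \emph{logarithmic cutoffs} $\chi$, which equal $1$ at a given site, vanish beyond distance $n$ from it, and satisfy $\|\nabla\chi\|_2^2\le C/\log n$.

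For $\rho\ge1$, the matrix norm
\[
\|T\|_{(\rho)}=\sum_{y}\rho^{|y|}\sup_x|T_{x,x+y}|
\]
is submultiplicative and invariant under transposition, and it dominates the operator norm on every $\ell^p$. A constant $K\ge2$ will be fixed in \eqref{const}. Let $\cA$ be the Banach algebra with norm $\|T\|=\|T\|_{(K^2)}$. We call $g\ge0$ \emph{tame} if $g_y\le Kg_x$ whenever $y\sim x$. For a sequence or edge field $f$, the smallest tame majorant of $|f|$ is
\[
f^*_x=\sup_yK^{-|x-y|}|f|_y .
\]

\begin{lem}\label{lem:tame}
Let $T\in\cA$.
\begin{enumerate}
\item If $g$ is tame, or a product of two tame sequences, then $|T|g\le\|T\|g$. In particular $(Tf)^*\le\|T\|f^*$.
\item We have $|f_y-f_x|\le K^{|x-y|}(\nabla f)^*_x$. If $T\one=0$, then $(Tf)^*\le\|T\|(\nabla f)^*$.
\item If $\pi$ is tame, then $\langle\pi,(f^*)^2\rangle\le9\langle\pi,|f|^2\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), use $g_y\le K^{2|x-y|}g_x$. For (2), sum along a shortest path and write $(Tf)_x=\sum_yT_{xy}(f_y-f_x)$. For (3), note that $\pi_x(f_x^*)^2\le\sum_yK^{-|x-y|}\pi_y|f|_y^2$ and $\sum_y2^{-|y|}=9$.
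\end{proof}

\section{Hypotheses and Main Results}\label{sec:main}

\begin{hyp}\label{h1}
The functions $\lambda,\omega$ are $C^2$ on a compact interval $I\subset(0,\infty)$ with $a$ in its interior, $\lambda(a)=0$, and $\lambda'<0$ on $I$. Moreover $\beta:=\max_I(|\omega'|+|\omega''|)\le b$.
\end{hyp}

The bound $b$ is arbitrary, and $\omega$ may depend on $\alpha$. The form $\omega=\omega_0(\alpha)+\alpha\omega_1(r,\alpha)$ of \cite{B} has $\beta=O(\alpha)$. Only $\lambda\in C^1$ is stated there, although the proofs expand $\lambda$ to second order. We put $\kappa=\omega'(a)/\lambda'(a)$.

\begin{hyp}\label{h2}
System \eqref{LDS} has a solution $\bar z_x(t)=\bar r_xe^{\ii(\Omega t+\bar\theta_x)}$ with $\Omega\in\mathbb R$ and all $\bar r_x\in I$.
\end{hyp}

Define real numbers $d_{xy},j_{xy}$ by $d_{xy}+\ii j_{xy}=\bar r_x\bar r_ye^{\ii(\bar\theta_y-\bar\theta_x)}$. Then Hypothesis~\ref{h2} reads
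\begin{equation}\label{steady}
\lambda(\bar r_x)=\alpha\sum_{y\sim x}\Big(1-\frac{\bar r_y}{\bar r_x}\cos(\bar\theta_y-\bar\theta_x)\Big),\qquad \alpha\dv j=\bar r^2(\Omega-\omega(\bar r)).
\end{equation}
In particular $\bar r=a+O(\alpha)$.

\begin{hyp}\label{h3}
The numbers $c_{xy}=\cos(\bar\theta_y-\bar\theta_x)+\kappa\sin(\bar\theta_y-\bar\theta_x)$ satisfy $c_{xy}\ge-\delta$ for all $y\sim x$. From every site, each neighbour can be reached in at most $n_0$ steps $x'\to y'$ with $c_{x'y'}\ge c_0$, where $c_0\in(0,1]$.
\end{hyp}

We work in the slow time $\tau=\alpha t$, with derivative denoted by a prime, and write
\[
z_x=\bar z_xe^{\zeta_x},\qquad\zeta=s+\ii\psi,\qquad\zeta(0)=\zeta^0 .
\]
So $\psi$ is the perturbation of the phase and $s$ that of the logarithm of the amplitude. With $F=\lambda+\ii\omega$, system \eqref{LDS} becomes the autonomous equation
\begin{equation}\label{pert}
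\zeta_x'=\sum_{y\sim x}\frac{\bar z_y}{\bar z_x}\big(e^{\zeta_y-\zeta_x}-1\big)+\frac{F(\bar r_xe^{s_x})-F(\bar r_x)}{\alpha}.
\end{equation}
Unless stated otherwise, constants $c,C>0$ depend only on $\lambda,I,b,c_0,n_0$. In particular they are independent of $\alpha$.

\begin{thm}\label{thm:main}
Given $\lambda,I,b,c_0,n_0$, there are $\alpha_*,\delta,\eps_*,C>0$ with the following property. Let $0<\alpha\le\alpha_*$ and assume Hypotheses~\ref{h1}--\ref{h3}. Then there are stochastic matrices $\Pi(\tau)$ such that, whenever $\eps:=\|\zeta^0\|_\infty\le\eps_*$, the solution of \eqref{pert} exists for all $\tau\ge0$ and satisfies
\begin{align}
|\zeta(\tau)|&\le C\,\Pi(\tau)|\zeta^0|\le C\eps&&(\tau\ge0),\label{dom}\\
\|\zeta'(\tau)\|_\infty&\le C\eps\tau^{-1/2}&&(\tau\ge1).\label{lock}
\end{align}
Furthermore, exactly one of the following holds.
\begin{enumerate}
\item[(A)] For every such $\zeta^0$ that vanishes at infinity, $\|\zeta(\tau)\|_\infty\to0$.
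\item[(B)] For every such $\zeta^0$ there is $\psi_\infty\in\mathbb R$ with $\zeta_x(\tau)\to\ii\psi_\infty$ for all $x$, and $\psi_\infty\ne0$ for some finitely supported $\zeta^0$.
\end{enumerate}
\end{thm}

Thus $\bar z$ is stable in $\ell^\infty$, and the frequencies of all oscillators return to $\Omega$ uniformly. In case (B) the solution acts as a pacemaker that resets the phase of the lattice. Constant $\omega$, the setting of the main theorem of \cite{B}, always falls under (A).

\begin{thm}\label{thm:rates}
In the setting of Theorem~\ref{thm:main}, let $\omega$ be constant. Then
\begin{equation}\label{lqlp}
\|\zeta(\tau)\|_p\le C(1+\tau)^{\frac1p-\frac1q}\|\zeta^0\|_q\qquad(1\le q\le p\le\infty).
\end{equation}
For $1\le p\le2$, with $C$ depending also on an upper bound for $\|\zeta^0\|_1$,
\begin{align}
\|\nabla\zeta(\tau)\|_p&\le C(1+\tau)^{\frac1p-\frac32}\|\zeta^0\|_1,\label{grad}\\
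\|s(\tau)\|_p&\le C\big(e^{-c\tau/\alpha}+\alpha(1+\tau)^{\frac1p-\frac32}\big)\|\zeta^0\|_1.\label{amp}
\end{align}
For plane waves and for the rotating wave of Theorem~\ref{thm:rot}, these two bounds hold for all $1\le p\le\infty$. None of the exponents in \eqref{lqlp} and \eqref{grad} can be improved, for any $\bar z$.
\end{thm}

Let $\cR$ be the anticlockwise quarter turn about $o=(\frac12,\frac12)$. A \emph{rotating wave} is a solution as in Hypothesis~\ref{h2} with $\bar z_{\cR x}=\ii\bar z_x$.

\begin{thm}\label{thm:rot}
Assume Hypothesis~\ref{h1}, and let $\alpha+\beta$ be sufficiently small in terms of $\lambda$ and $I$. Then \eqref{LDS} has a rotating wave that satisfies all the hypotheses of Theorem~\ref{thm:main}, with $c_0=\frac14$ and $n_0=9$. Suppose in addition that
\begin{equation}\label{twist}
|\omega'(a)|\ge\sqrt\alpha\,\beta>0 .
\end{equation}
Then there are $c',C'>0$, which may depend on $\alpha$ and $\omega$, such that:
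\begin{enumerate}
\item We have $\Omega\ne\omega(a)$, and the wave is an Archimedean spiral in the sense that
\[
\bar\theta_x=\arg(x-o)+\operatorname{sgn}(\omega'(a))\,\Theta_x,\qquad c'|x|-C'\le\Theta_x\le C'(1+|x|).
\]
\item Case (B) holds, and for all $\zeta^0$ with $\eps=\|\zeta^0\|_\infty\le\eps_*$,
\[
|\zeta_x(\tau)-\ii\psi_\infty|\le C'\eps\,e^{|x|-c'\tau}.
\]
\end{enumerate}
\end{thm}

\section{Applications of the Main Results}\label{sec:app}

\subsection{Plane Waves}

For $k\in\mathbb R^2$ and small $\alpha$, the choice $\bar\theta_x=k\cdot x$, $\lambda(\bar r)=\alpha(4-2\cos k_1-2\cos k_2)$, $\Omega=\omega(\bar r)$ solves \eqref{steady}. This family contains the synchronous, doubly periodic and traveling solutions of \cite{B}. Hypothesis~\ref{h3} holds with $n_0=1$ if $\cos k_i>|\kappa\sin k_i|$ for $i=1,2$. For constant $\omega$ this range is sharp up to its boundary. Indeed, if some $\cos k_i<0$, the form \eqref{form} below takes negative values and the wave is linearly unstable.

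\subsection{The Gradient Rates}

Hypothesis 3 of \cite{B} asks for gradient decay with exponent $\frac1p-2$, and the gradient rates in the main theorem there are derived from it. Our exponent is $\frac1p-\frac32$. The reason is that one difference of a heat kernel gains $t^{-1/2}$ and not $t^{-1}$. In fact the hypothesis, as stated, fails for every choice of phases.

\begin{prop}
Let $(L_0f)_x=\sum_{y\sim x}\cos(\bar\theta_y-\bar\theta_x)(f_y-f_x)$, with $\bar\theta$ arbitrary. There is no $C$ such that $\|\nabla e^{tL_0}f\|_1\le C(1+t)^{-1}\|f\|_1$ for all $f\in\ell^1$ and $t\ge0$.
\end{prop}

\begin{proof}
Take $f_x=(1-|x|/n)_+$ and $t=n^2$. Then $\|f\|_2^2$ and $\|f\|_1$ are comparable to $n^2$, and $-\langle L_0f,f\rangle\le C$. Jensen's inequality for the spectral measure gives $\|e^{tL_0}f\|_2\ge c\|f\|_2\ge cn$. The proposed estimate and \eqref{sob} would give $\|e^{tL_0}f\|_2\le C$.
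\end{proof}

\subsection{Rotating Waves}

For $\omega=\omega_0(\alpha)+\alpha\omega_1(r,\alpha)$, Theorem~\ref{thm:rot} gives a stable rotating wave for every $\omega_1$ allowed in \cite{B} and all small $\alpha$. If $\omega_1\equiv0$, all the rates of Theorem~\ref{thm:rates} apply to it. If $\partial_r\omega_1(a,0)\ne0$, then \eqref{twist} holds for small $\alpha$. It also holds for the Ginzburg--Landau nonlinearity $\lambda=1-r^2$, $\omega=\omega_0+qr^2$, with $\alpha$ and $q\ne0$ small and unrelated to each other.

In \cite{B2,B} the frequency is fixed at $\Omega=\omega(a)$. The next result shows that this excludes every nonsynchronous solution when $\partial_r\omega_1(a,0)\neq0$ and $\alpha$ is small. We therefore make no use of the existence theorem of \cite{B2}.

\begin{prop}\label{prop:freq}
Assume Hypotheses~\ref{h1} and \ref{h2}. Then $\bar r\le a$. If $\omega'$ has no zero in $[\inf\bar r,a]$ and $\bar z_x$ is not independent of $x$, then $(\Omega-\omega(a))\,\omega'(a)<0$.
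\end{prop}

\begin{proof}
Constants here may depend on the solution. Evaluating \eqref{steady} along a maximizing sequence gives $\lambda(\sup\bar r)\ge0$, so $\bar r\le a$. Hence $\bar r_x\lambda(\bar r_x)\ge\alpha\sum_{y\sim x}(\bar r_x-a\cos_+(\bar\theta_y-\bar\theta_x))$, where $\cos_+=\max(\cos,0)$. It follows that
\begin{equation}\label{deficit}
C(a-\bar r_x)\ge\sum_{y\sim x}\big(1-\cos_+(\bar\theta_y-\bar\theta_x)\big)\ge c|j|_x^2 .
\end{equation}
By complex conjugation we may assume $\omega'(a)<0$. Then $g=\alpha^{-1}\bar r^2(\omega(\bar r)-\omega(a))$ satisfies $g\ge c(a-\bar r)$, and so $g\ge c|j|^2$. If $\Omega\le\omega(a)$, then $g\le-\dv j$, and summation by parts gives
\[
\langle\chi^2,g\rangle\le C\sum|\chi||j||\nabla\chi|\le C\langle\chi^2,g\rangle^{1/2}\|\nabla\chi\|_2 .
\]
Logarithmic cutoffs yield $g=0$. Thus $\bar r=a$, and all phases agree by \eqref{deficit}.
\end{proof}

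\section{Positivity of the Linearized Slow Flow}\label{sec:lin}

\subsection{Generators with Small Negative Rates}

Put $c_1=1+b/|\lambda'(a)|$ and
\begin{equation}\label{const}
\Lambda=12c_1+1,\qquad\eta=10^{-3},\qquad h=\frac{\eta}{4\Lambda(1+\eta)},\qquad K=\Big(\frac2{hc_0}\Big)^{n_0}.
\end{equation}
We call a real matrix $L=A+W$ \emph{admissible} if the following two conditions hold.
\begin{itemize}
\item $(Af)_x=\sum_{y\sim x}A_{xy}(f_y-f_x)$, where the rates $A_{xy}\in[0,c_1]$ satisfy the path condition of Hypothesis~\ref{h3}.
\item $W\one=0$ and $\|W\|\le\delta_0$, where $\delta_0\in(0,1]$ is fixed in the next proof.
\end{itemize}
Then $\|L\|_{(2)}\le\Lambda$. The entries of $W$ may have either sign.

\begin{lem}\label{lem:res}
Let $L$ be admissible.
\begin{enumerate}
\item The matrix $R=(1-hL)^{-1}$ is stochastic, its rows and columns are positive and tame, and $\|R-1\|_{(2)}\le2h\Lambda$.
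\item If $V$ is a sequence with $0<\inf V\le\sup V\le h^{-1}$, then $G=(V-L)^{-1}$ exists on $\ell^\infty$, its rows are positive and tame, and it maps the sequence $V$ to $\one$.
\item Put $\Gamma(f)=L(f^2)-2fLf$. For tame $\pi\in\ell^1$ and real $f\in\ell^\infty$ we have $\langle\pi,\Gamma(f)\rangle\ge c\langle\pi,|\nabla f|^2\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The Neumann series gives the norm bound and $R\one=\one$. Fix a site $y$. For $V\in[-1,1]^{\Z^2}$, the matrix $B_V=h^{-1}+A+V$ is nonnegative and irreducible, with norm at most $h^{-1}+\Lambda<2h^{-1}$ on $\ell^\infty$. Hence $g^V=(2h^{-1}-B_V)^{-1}\one_{\{y\}}$ is positive and uniformly bounded. By the Neumann series, each of its entries is continuous in $V$ for the product topology.

The equation for $g^V$ gives $2h^{-1}g^V_x\ge A_{xx'}g^V_{x'}$ for $x'\sim x$. By the path condition and the choice of $K$, the sequence $g^V$ is tame. Lemma~\ref{lem:tame}(1) now shows that $V\mapsto Wg^V/g^V$ maps the compact convex set $[-1,1]^{\Z^2}$ to itself. This map is continuous by dominated convergence, so the Schauder--Tychonoff theorem provides a fixed point. There $(h^{-1}-L)g^V=\one_{\{y\}}$, so $g^V$ is $h$ times column $y$ of $R$. The same argument for the transposes, with paths reversed, handles the rows.

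(2) We have $G=h\sum_{n\ge0}[R(1-hV)]^nR$, and the series converges because $R$ is stochastic. Its rows are positive combinations of rows of $R$. Finally, $(V-L)\one=V$.

(3) We have $\Gamma(f)_x=\sum_yL_{xy}(f_y-f_x)^2$. Apply the Cauchy--Schwarz inequality along the paths of Hypothesis~\ref{h3}. Each step lies on boundedly many of them and $\pi$ is tame, so $A$ contributes at least $2c\langle\pi,|\nabla f|^2\rangle$. By Lemma~\ref{lem:tame}, the contribution of $W$ has modulus at most $9\delta_0\langle\pi,|\nabla f|^2\rangle$. Choose $\delta_0\le c/9$.
\end{proof}

By (1), the matrix $P=1+(R-1)/(4h\Lambda)$ is stochastic and has positive entries, with $P_{xx}\ge\frac12$ and $\|P\|_{(2)}\le\frac32$. Direct computation gives
\begin{equation}\label{PL}
R=\frac{1+\eta P}{1+\eta},\qquad RL=4\Lambda(P-1),\qquad(2-P)^{-1}R=(1-h'L)^{-1},\quad h'=h+\frac1{4\Lambda}.
\end{equation}
Therefore $\tau L=\sigma\phi(P)$, where $\sigma=4\Lambda(1+\eta)\tau$ and $\phi(z)=(z-1)/(1+\eta z)$. Define
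\begin{equation}\label{Pi}
\Pi(\tau)=e^{\tau L}(1-h'L)^{-1}=\sum_{n\ge0}p_n(\tau)P^nR,\qquad\text{where}\quad\sum_{n\ge0}p_n(\tau)z^n=\frac{e^{\sigma\phi(z)}}{2-z}.
\end{equation}
Note that $\Pi(0)_{xx}\ge\frac14$ and $\|\Pi(0)\|_{(2)}\le4$.

\begin{prop}\label{prop:pos}
All $p_n(\tau)$ are positive, their sum is $1$, and each tends to $0$ as $\tau\to\infty$. Consequently $\Pi(\tau)$ is stochastic and has tame rows and columns. Moreover $\|Le^{\tau L}\|_{\infty\to\infty}\le C\tau^{-1/2}$ for $\tau\ge1$.
\end{prop}

\begin{proof}
Put $u=(1+\eta)\sigma$ and $E(z)=\exp(uz/(1+\eta z))=\sum a_kz^k$. Then $e^{\sigma\phi}=e^{-\sigma}E$, so
\[
p_n=e^{-\sigma}2^{-n-1}\sum_{k\le n}2^ka_k .
\]
The equation $(1+\eta z)^2E'=uE$ gives $a_0=1$, $a_1=u$ and
\[
(k+1)a_{k+1}=(u-2\eta k)a_k-\eta^2(k-1)a_{k-1}.
\]
By induction, $a_{k+1}\ge\eta a_k\ge0$ for $1\le k\le u/(4\eta)$. For $k>u/(4\eta)$, Cauchy's estimate on $|z|=1/(2\eta)$ gives
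\[
2^k|a_k|\le(4\eta)^ke^{u/\eta}\le(4e^4\eta)^k\le4^{-k}.
\]
Hence $\sum_{k\le n}2^ka_k\ge1-\frac13$, and $p_n>0$. Setting $z=1$ gives $\sum p_n=1$. Each $a_k$ is a polynomial in $u$, so $p_n\to0$. Tameness follows from $P^nR=RP^n$.

For the last claim it suffices to bound the sum of the moduli of the Taylor coefficients of $\phi e^{\sigma\phi}$. Up to a shift, these are the Fourier coefficients of
\[
g(\theta)=\phi(e^{\ii\theta})\exp\big(\sigma\phi(e^{\ii\theta})-\ii\lfloor\sigma\phi'(1)\rfloor\theta\big),\qquad|\theta|\le\pi .
\]
We argue as in the stability theory of difference schemes \cite{Th}. Since
\[
\operatorname{Re}\phi(e^{\ii\theta})=\frac{(1-\eta)(\cos\theta-1)}{|1+\eta e^{\ii\theta}|^2}\le-c\theta^2,
\]
we have $|g|\le C|\theta|e^{-c\sigma\theta^2}$ and $|g'|\le C(1+\sigma\theta^2)e^{-c\sigma\theta^2}$. Applying Cauchy--Schwarz separately to $|n|\le\sqrt\sigma$ and $|n|>\sqrt\sigma$ gives
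\[
\sum|\hat g_n|\le C(\sigma^{1/4}\|g\|_{L^2}+\sigma^{-1/4}\|g'\|_{L^2})\le C\sigma^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Fast-Slow Decomposition}

Write \eqref{pert} as $\zeta'=\cL\zeta+N(\zeta)$, where $\cL$ is the real-linear operator
\[
(\cL\zeta)_x=\sum_{y\sim x}\frac{\bar z_y}{\bar z_x}(\zeta_y-\zeta_x)-\frac{m_x}{\alpha}(1+\ii\bar\kappa_x)s_x,\qquad m=-\bar r\lambda'(\bar r)\ge c,\quad\bar\kappa=\frac{\omega'(\bar r)}{\lambda'(\bar r)}.
\]
In the variables $u=\psi-\bar\kappa s$ and $s$, the equation $\zeta'=\cL\zeta$ reads
\[
u'=A_0u+Bs,\qquad s'=Eu+(D-m/\alpha)s .
\]
Here $A_0,B,D,E$ are nearest-neighbour matrices with bounded entries, $A_0\one=E\one=0$, and $(A_0)_{xy}=c_{xy}+O(\alpha)$ for $y\sim x$.

We decouple this system by Chang's transformation \cite{Chang}. For small $\alpha$, the contraction principle on the unit ball of $\cA$ solves in turn
\[
H=\alpha m^{-1}(E+DH-HA_0-HBH),\qquad J=\alpha\big(B-LJ+J(D-HB)\big)m^{-1},
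\]
where $L=A_0+BH$. We get $\|H\|+\|J\|\le C\alpha$. Also $H\one=0$, since the first map preserves this property. Substitution shows that
\begin{equation}\label{diag}
v=s-Hu,\quad w=u+Jv\qquad\text{satisfy}\qquad w'=Lw,\quad v'=Mv,
\end{equation}
with $M=-m/\alpha+D-HB$. The blocks of the map $\zeta\mapsto(w,v)$ and of its inverse are bounded in $\cA$, and $\ii\one$ corresponds to $(\one,0)$. Gronwall's inequality gives $\|e^{\tau M}\|\le e^{-c\tau/\alpha}$.

Take $A_{xy}=\max(c_{xy},0)$. Then $\|L-A\|\le C(\alpha+\delta)$, so $L$ is admissible when $\alpha$ and $\delta$ are small. From now on $R,P,\Pi$ belong to this $L$. Define the dissipation density
\[
\cD(\zeta)=|\nabla\zeta|^2+\alpha^{-1}(\operatorname{Re}\zeta)^2 .
\]

\begin{lem}\label{lem:energy}
We have
\begin{equation}\label{semi}
|e^{\tau\cL}f|\le C\Pi(\tau)|f|\quad(\tau\ge0),\qquad\|\cL e^{\tau\cL}\|_{\infty\to\infty}\le C\tau^{-1/2}\quad(\tau\ge1).
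\end{equation}
If $\zeta\in C^1([0,T];\ell^\infty)$ and $\zeta'=\cL\zeta+g$, then at every site
\begin{equation}\label{energy}
|\zeta(T)|^2+\int_0^T\Pi(T-\tau)\cD(\zeta)\,d\tau\le C\Pi(T)|\zeta(0)|^2+C\sup_{[0,T]}\|\zeta\|_\infty\int_0^T\Pi(T-\tau)|g|\,d\tau .
\end{equation}
\end{lem}

\begin{proof}
By tameness, $|S|\Pi\le\|S\|\Pi$ and $\Pi|S|\le\|S\|\Pi$ for all $S\in\cA$. Hence $|e^{\tau L}|=|\Pi(\tau)(1-h'L)|\le C\Pi(\tau)$. Also $\Pi'=\Pi L\ge-C\Pi$, so $\Pi(\tau)_{xx}\ge\frac14e^{-C\tau}$. For small $\alpha$ this gives
\[
|e^{\tau M}|\le4e^{C\tau}\Pi(\tau)|e^{\tau M}|\le4\Pi(\tau).
\]
Now \eqref{semi} follows from \eqref{diag}, Proposition~\ref{prop:pos} and $\|Me^{\tau M}\|\le C/\tau$.

Fix $x$ and let $\pi(\tau)$ be row $x$ of $\Pi(T-\tau)$. It is tame, and $\pi'=-\pi L$. Let $(g_1,g_2)$ be the image of $g$ under the change of variables. Then
\[
\frac d{d\tau}\langle\pi,w^2+v^2\rangle=-\langle\pi,\Gamma(w)\rangle+\langle\pi,2vMv-L(v^2)\rangle+2\langle\pi,wg_1+vg_2\rangle .
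\]
By Lemmas~\ref{lem:tame} and \ref{lem:res}(3), the right side is at most
\[
-c\langle\pi,|\nabla w|^2+v^2/\alpha\rangle+C\|\zeta\|_\infty\langle\pi,|g|\rangle
\]
for small $\alpha$. Since $H\one=0$, we have
\[
(\nabla u)^*\le(\nabla w)^*+Cv^*,\qquad s^*\le v^*+C\alpha(\nabla u)^*,\qquad|\nabla\zeta|\le|\nabla u|+Cs^* .
\]
Lemma~\ref{lem:tame}(3) therefore gives $\langle\pi,\cD(\zeta)\rangle\le C\langle\pi,|\nabla w|^2+v^2/\alpha\rangle$. It also shows that $\langle\pi,w^2+v^2\rangle$ is comparable to $\langle\pi,|\zeta|^2\rangle$. Integrate in $\tau$ and use $\pi_x(T)\ge\frac14$.
\end{proof}

\section{Nonlinear Stability}\label{sec:nonlin}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Stability.} While $\|\zeta\|_\infty$ stays below a small constant, Taylor's theorem gives
\begin{equation}\label{N}
|N(\zeta)|\le C\cD(\zeta),\qquad|DN(\zeta)f|\le C\cD(\zeta)^{1/2}\cD(f)^{1/2}.
\end{equation}
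If that constant is small enough, the last term of \eqref{energy}, with $g=N(\zeta)$, is absorbed on the left. This leaves
\begin{equation}\label{key}
|\zeta(T)|^2+\int_0^T\Pi(T-\tau)\cD(\zeta)\,d\tau\le C\Pi(T)|\zeta^0|^2\le C\eps^2 .
\end{equation}
For small $\eps_*$, a continuity argument shows that the solution is global and that \eqref{key} holds for all $T$. Variation of constants, together with \eqref{semi}, \eqref{N} and \eqref{key}, gives
\begin{equation}\label{rem}
|\zeta(T)-e^{T\cL}\zeta^0|\le C\Pi(T)|\zeta^0|^2 .
\end{equation}
With \eqref{semi} this proves \eqref{dom}. Since $\lambda'<0$, the real part of \eqref{pert} also gives
\begin{equation}\label{slave}
|s(T)|\le e^{-cT/\alpha}|s(0)|+C\int_0^Te^{-c(T-\tau)/\alpha}|\nabla\zeta(\tau)|\,d\tau .
\end{equation}
In particular $\|s\|_\infty\le C\alpha\eps$ and $\|\zeta'\|_\infty\le C\eps$ for $\tau\ge1$.

\emph{Frequency locking.} The derivative $f=\zeta'$ solves $f'=\cL f+DN(\zeta)f$. For $\tau_0<\tau_1$ put
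\[
Y=\sup_{\tau_0\le T\le\tau_1}\Big\||f(T)|^2+\int_{\tau_0}^T\Pi(T-\tau)\cD(f)\,d\tau\Big\|_\infty .
\]
By \eqref{N}, \eqref{key} and Cauchy--Schwarz, $\int_{\tau_0}^T\Pi(T-\tau)|DN(\zeta)f|\,d\tau\le C\eps Y^{1/2}$. So \eqref{energy} gives $Y\le C\|f(\tau_0)\|_\infty^2+C\eps Y$, and the last term can be absorbed. Variation of constants then yields
\[
\|f(T)-e^{(T-\tau_0)\cL}f(\tau_0)\|_\infty\le C\eps\|f(\tau_0)\|_\infty\qquad(T\ge\tau_0).
\]
Take $T\ge2$, $\tau_0=T/2$ and $0\le t\le\gamma\sqrt T$. By \eqref{semi},
\[
\|f(T+t)-f(T)\|_\infty\le C(\eps+\gamma)\|f(T/2)\|_\infty .
\]
The integral of $f(T+t)$ over this range of $t$ is a difference of two values of $\zeta$, so it is $O(\eps)$. Fixing $\gamma$ and $\eps_*$ small, we obtain
\[
\|f(T)\|_\infty\le C\eps T^{-1/2}+\tfrac12\|f(T/2)\|_\infty .
\]
Since $\sqrt2/2<1$, iteration down to the interval $[1,2]$ proves \eqref{lock}.

\emph{The alternative.} Suppose first that the irreducible chain $P$ is not positive recurrent. Then $k^{-1}\sum_{i<k}(P^i)_{yy}\to0$ for each $y$. Decomposing at the first visit to $y$ gives $\sum_{i<k}(P^{n+i})_{xy}\le\sum_{i<k}(P^i)_{yy}$. Hence
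\[
\sup_x(P^n)_{xy}\le k\|P^{n+1}-P^n\|_{\infty\to\infty}+\frac1k\sum_{i<k}(P^i)_{yy}.
\]
As $P$ is the mean of the identity and a stochastic matrix, the binomial theorem gives $\|P^{n+1}-P^n\|_{\infty\to\infty}\le Cn^{-1/2}$. Thus $\sup_x(P^n)_{xy}\to0$. By Proposition~\ref{prop:pos}, $\|\Pi(\tau)g\|_\infty\to0$ whenever $g$ vanishes at infinity. So \eqref{dom} gives (A).

Otherwise $P$ has an invariant probability $\mu$. By \eqref{PL} we have $\mu R=\mu$, so $\mu$ is positive and tame. Also $\mu L=0$ and $\mu\Pi=\mu$. Pairing \eqref{key} with $\mu$ gives $\int_0^\infty\langle\mu,\cD(\zeta)\rangle\,d\tau\le C\eps^2$. Since $|\langle\mu,w\rangle'|\le C\langle\mu,\cD(\zeta)\rangle$, the limit
\[
\psi_\infty=\lim_{\tau\to\infty}\langle\mu,w(\tau)\rangle=\langle\mu,w(0)\rangle+O(\eps^2)
\]
exists. Each $\cD(\zeta)_y$ is integrable and Lipschitz in $\tau$, so it tends to zero. For fixed $x$, the sequence $\zeta-\ii\psi_x\one$ therefore tends to zero boundedly at every site. Its slow component is $w-\psi_x\one$, so $\langle\mu,w\rangle-\psi_x\to0$ and $\zeta_x\to\ii\psi_\infty$. Finally, the functional $\zeta^0\mapsto\langle\mu,w(0)\rangle$ has summable coefficients and equals $1$ at $\ii\one$. It is thus nonzero at some finitely supported $\zeta^0$, and small multiples of this $\zeta^0$ have $\psi_\infty\ne0$. This is (B), which excludes (A).\qed

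\subsection{Proof of Theorem~\ref{thm:rates}}

\emph{Decay in $\ell^p$.} Summing the second equation of \eqref{steady} over large squares gives $\Omega=\omega$, so $\dv j=0$. It follows that $\cL$ is self-adjoint for the inner product $(f,g)=\operatorname{Re}\sum\bar r_x^2f_x\overline{g_x}$, and that
\begin{equation}\label{form}
-(\cL\zeta,\zeta)=\sum_x\sum_{y\sim x}\Big(\tfrac12d_{xy}|\zeta_y-\zeta_x|^2+2j_{xy}s_x(\psi_y-\psi_x)\Big)+\frac1\alpha\sum_x\bar r_x^2m_xs_x^2 .
\end{equation}
By Hypothesis~\ref{h3} and Young's inequality, this is comparable to $\|\cD(\zeta)\|_1$ for small $\alpha$ and $\delta$.

The semigroup is bounded on $\ell^\infty$ by \eqref{semi}, and hence on $\ell^1$ by duality. We follow Nash \cite{Nash}. For $\zeta=e^{\tau\cL}f$ with $\|f\|_1=1$, inequality \eqref{sob} gives $(\zeta,\zeta)'\le-c(\zeta,\zeta)^2$. So $\|e^{\tau\cL}\|_{1\to2}\le C(1+\tau)^{-1/2}$. Duality, interpolation and the spectral theorem now yield
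\begin{equation}\label{linear}
\|e^{\tau\cL}\|_{q\to p}\le C(1+\tau)^{\frac1p-\frac1q},\qquad\|\nabla e^{\tau\cL}\|_{2\to2}\le C\tau^{-1/2},\qquad\|\cL e^{\tau\cL}\|_{2\to2}\le C\tau^{-1}.
\end{equation}
By \eqref{diag}, the first bound also holds for $\Pi(\tau)=e^{\tau L}\Pi(0)$. So \eqref{dom} implies \eqref{lqlp}.

\emph{Linear gradient bounds.} We claim that, in the stated ranges of $p$,
\begin{equation}\label{lingrad}
\|\nabla e^{\tau\cL}\|_{1\to p}\le C(1+\tau)^{\frac1p-\frac32}.
\end{equation}
The case $p=2$ follows from \eqref{linear}, so by interpolation only $p=1$ and $p=\infty$ remain. It suffices to bound $\nabla\zeta$ for $\tau\ge1$, where $\zeta=e^{\tau\cL}f$ and $f$ is supported at one site $y$, with $|f_y|=1$. By \eqref{linear}, $\|\zeta'\|_2\le C\tau^{-3/2}$ and $\|\zeta'\|_\infty\le C\tau^{-2}$.

Let $\chi$ be a real weight of polynomial growth. Since $\cL$ is symmetric and its off-diagonal blocks are bounded, $(\cL\zeta,\chi^2\zeta)$ and $(\cL(\chi\zeta),\chi\zeta)$ differ by $O(\||\nabla\chi|\zeta\|_2^2)$. Thus
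\begin{equation}\label{IMS}
c\|\chi|\nabla\zeta|\|_2^2\le-(\zeta',\chi^2\zeta)+C\||\nabla\chi|\zeta\|_2^2 .
\end{equation}
Put $\rho_x=1+|x-y|$ and $X=(\rho^4\zeta,\rho^4\zeta)$. Taking $\chi=\rho^4$ and using H\"older's inequality gives
\[
X'\le C\|\rho^3\zeta\|_2^2\le CX^{3/4}(1+\tau)^{-1/4}.
\]
Hence $\|\rho^k\zeta\|_2\le C\tau^{(k-1)/2}$ for $0\le k\le4$. For $\chi=\tau+\rho^2$, the right side of \eqref{IMS} is therefore bounded. So $\|\nabla\zeta\|_1\le C\|1/\chi\|_2\le C\tau^{-1/2}$, which is the case $p=1$.

For plane waves $\cL$ commutes with translations, and the case $p=\infty$ follows by composing the case $p=1$ with \eqref{linear}. For the rotating wave, Lemma~\ref{lem:l4} below gives $\|j\|_4+\|d-a^2\|_2\le C$. The real and imaginary parts of $\zeta'=\cL\zeta$ give
\[
\|s\|_4\le C\alpha(\|s'\|_4+\|j\|_4\|\nabla\psi\|_\infty),\qquad\bar r^2\psi'=\dv(d\nabla\psi+j\tilde s),\quad\tilde s_{xy}=s_x+s_y .
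\]
Fix $\tau$ and put $\tilde\psi=(\tau^{-1}-\Delta)^{-1}(\tau^{-1}\psi-a^{-2}\bar r^2\psi')$. The standard bound $\|\nabla e^{t\Delta}\|_{\infty\to\infty}\le Ct^{-1/2}$ gives $\|\nabla\tilde\psi\|_\infty\le C\tau^{1/2}\tau^{-2}$. The difference $g=\psi-\tilde\psi\in\ell^2$ solves
\[
a^2\tau^{-1}g-\dv(d\nabla g)=\dv\big((d-a^2)\nabla\tilde\psi+j\tilde s\big).
\]
Pairing with $g$ yields $\|\nabla g\|_2\le C(\tau^{-3/2}+\|s\|_4)$. Altogether $\|\nabla\psi\|_\infty+\|s\|_4\le C\tau^{-3/2}+C\alpha\|\nabla\psi\|_\infty$. For small $\alpha$ this completes the proof of \eqref{lingrad}.

\emph{Nonlinear gradient bounds.} Now let $\zeta$ solve \eqref{pert}. By \eqref{N} and \eqref{form}, $(\zeta,\zeta)'\le-c\|\cD(\zeta)\|_1$. Hence
\[
\int_T^\infty\|N(\zeta)\|_1\,d\tau\le C\|\zeta(T)\|_2^2\le C(1+T)^{-1}\|\zeta^0\|_1^2 .
\]
Apply \eqref{lingrad} in the variation of constants formula for $\nabla\zeta(T)$. The initial datum and the interval $[0,T/2]$ contribute at most the right side of \eqref{grad}. The interval $[T/2,T]$ contributes at most $C(1+T)^{-1}\|\zeta^0\|_1^2$. This proves \eqref{grad} for $p\le2$, and \eqref{slave} gives \eqref{amp}. The case $p=2$ shows that $\|N(\zeta(\tau))\|_1\le C\tau^{-2}\|\zeta^0\|_1^2$ for $\tau\ge1$. For $p>2$, this improves the contribution of $[T/2,T]$ to $C(1+T)^{-3/2}\|\zeta^0\|_1^2$, which suffices.

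\emph{Optimality.} By \eqref{rem} and scaling of $\zeta^0$, an improved nonlinear estimate would imply the same estimate for $e^{\tau\cL}$. Take $f_x=\ii(1-|x|/\sqrt\tau)_+$ with $\tau\ge1$. By \eqref{form} and Jensen's inequality, $(e^{\tau\cL}f,f)\ge c\tau$. H\"older's inequality then gives $\|e^{\tau\cL}\|_{q\to p}\ge c\tau^{1/p-1/q}$. Comparing a sequence $g$ with its averages over squares of side $n$ gives
\[
\|g\|_p\le Cn\|\nabla g\|_p+Cn^{2/p-2}\|g\|_1 .
\]
Choosing $n$ to be a large multiple of $\sqrt\tau$, we get $\|\nabla e^{\tau\cL}\|_{1\to p}\ge c\tau^{1/p-3/2}$ for $p>1$. For $p=1$ use \eqref{sob}.\qed

\section{Existence and Stability of Rotating Waves}\label{sec:rot}

Throughout this section $b=1$, $c_0=\frac14$, $n_0=9$, and $\varsigma=\alpha+\beta$ is small. \emph{Symmetric} means invariant under $\cR$, and the \emph{core} is the unit square centred at $o$. A \emph{vortex field} is a symmetric real edge field that
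\begin{itemize}
\item equals $\pi/2$ on the four anticlockwise edges of the core,
\item has modulus at most $5\pi/12$ on all edges off the core, and
\item has zero circulation around every unit square except the core.
\end{itemize}
Modulo $2\pi$, such a field is the gradient of a phase $\theta$ with $\theta_{\cR x}=\theta_x+\pi/2$. A symmetric field without circulation is the gradient of a symmetric sequence, because $\cR$ has finite order. This applies to the difference of two vortex fields. Note that $\cos(5\pi/12)>\frac14$.

\subsection{The Phase Equation}

The construction in the first lemma goes back to \cite{PE,B1}. We include it because we need the quantitative bounds.

\begin{lem}
There is a vortex field $\hat\xi$ with $\dv\sin\hat\xi=0$ that has modulus at most $\pi/3$ off the core and vanishes at infinity. Its phase is within $\pi/4$ of $\arg(x-o)$.
\end{lem}

\begin{proof}
Measure coordinates from $o$, and consider phases $\theta_x\in[0,\pi/4]$ on the octant $0<x_2<x_1$. Set $\theta=\pi/4$ on the diagonal and $\theta_{(x_1,-1/2)}=-\theta_{(x_1,1/2)}$. The map $\theta\mapsto\theta+\frac15\dv\sin\nabla\theta$ preserves order. It does not decrease the constant $0$ and does not increase the constant $\pi/4$. So its iterates from $0$ converge to a fixed point. Extend $e^{\ii\theta}$ equivariantly under the symmetries of the square, and let $\hat\xi$ be the field of phase differences. On the diagonals the equation holds by reflection symmetry.

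Only edges that cross an axis can carry a difference above $\pi/4$. At $x=(x_1,\frac12)$ with $x_1\ge\frac32$, the equation gives $\sin2\theta_x\le3\sin(\pi/4-\theta_x)$. This forces $2\theta_x\le\pi/3$. Circulations other than that of the core are multiples of $2\pi$ of modulus less than $2\pi$, so they vanish.

For large $|x|$, the phase has a branch of bounded oscillation on the ball of radius $|x|/2$ about $x$. Pair the equation with $\chi^2(\theta-\theta_x)$, where $\chi$ is a logarithmic cutoff for this ball. This gives $|\hat\xi|_x^2\le C\|\nabla\chi\|_2^2\le C/\log|x|$.
\end{proof}

\begin{lem}\label{lem:liou}
Let $e_{xy}=e_{yx}\in[\frac14,1]$. If $f$ is symmetric, $\nabla f$ is bounded and $\dv(e\nabla f)=0$, then $f$ is constant.
\end{lem}

\begin{proof}
Let $S_n$ be the square of $2n\times2n$ sites centred at $o$. Assign the energy $e_{xy}(f_y-f_x)^2$ to each edge. Let $E_n$ be the energy of the edges meeting $S_n$, $T_n$ that of the boundary cycle of $S_n$, and $N_n$ that of the edges leaving $S_n$. Then $E_n-E_{n-1}=T_n+N_n$ for $n\ge2$.

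On the boundary cycle, $f$ has period $2n-1$. If $\bar f$ is its mean there, the discrete Wirtinger inequality gives $\sum(f-\bar f)^2\le T_n/\sin^2\frac\pi{2n-1}$, with the sum over the cycle. Pair the equation with $f-\bar f$ on $S_n$. At most two edges leave $S_n$ from any site, so
\[
E_{n-1}\le\frac{\sqrt{2T_nN_n}}{\sin\frac\pi{2n-1}}\le\frac{E_n-E_{n-1}}{\sqrt2\sin\frac\pi{2n-1}} .
\]
If $f$ is not constant, it follows that $E_n\ge cn^{\pi/\sqrt2}$ for large $n$. But $E_n\le Cn^2$, and $\pi/\sqrt2>2$.
\end{proof}

\subsection{Existence}

For a bounded real edge field $\xi$, let $r=r[\xi]\in I^{\Z^2}$ be the fixed point of the contraction
\[
r_x\mapsto\lambda^{-1}\Big(\alpha\sum_{y\sim x}\big(1-\tfrac{r_y}{r_x}\cos\xi_{xy}\big)\Big).
\]
Then $r=a+O(\alpha)$, and $r$ is a $C^2$ function of $\xi\in\ell^\infty$. Put
\[
\cF(\xi)_x=\sum_{y\sim x}\frac{r_y}{r_x}\sin\xi_{xy}+\frac{\omega(r_x)-\omega(a)}\alpha=:(\dv\sin\xi)_x+\mathcal E(\xi)_x .
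\]
A vortex field for which $\cF(\xi)$ is a constant $\Omega_1$ gives a rotating wave with $\Omega=\omega(a)+\alpha\Omega_1$.

We identify $\xi$ with the pair of sequences $k^{(i)}_x=\xi_{x,x+e_i}$, $i=1,2$, which form the local wave vector. Differentiating the fixed point equation gives $Dr=\alpha(1-\alpha T_1)^{-1}T_2$, with $T_1,T_2$ of finite range and with bounded entries. So $\|Dr\|\le C\alpha$. Differentiating again and using Lemma~\ref{lem:tame}(1) gives $|D^2r(\gamma_1,\gamma_2)|\le C\alpha\gamma_1^*\gamma_2^*$. Consequently $\cF(0)=0$ and
\begin{equation}\label{F}
\begin{gathered}
\|\mathcal E(\xi)\|_\infty+\|D\mathcal E(\xi)\|\le C\varsigma,\qquad|\cF(\xi)-\cF(\tilde\xi)|\le C(\xi-\tilde\xi)^*,\\
|D^2\cF(\xi)(\gamma_1,\gamma_2)|\le C\gamma_1^*\gamma_2^* .
\end{gathered}
\end{equation}
Define
\[
L_{\xi,\tilde\xi}=\int_0^1D\cF(\xi+t(\tilde\xi-\xi))\nabla\,dt,\qquad L_\xi=L_{\xi,\xi}.
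\]
This matrix is admissible if $\xi$ is a vortex field and $\tilde\xi$ is a vortex field or a unit translate of one. Indeed, the averaged cosines are nonnegative, and they exceed $\frac14$ except on the edges of two adjacent squares. Each of those edges can be bypassed in at most nine steps.

Let $\xi$ be a vortex field and $\tilde\xi_{xy}=\xi_{x+e_i,y+e_i}$. Then
\begin{equation}\label{shift}
\cF(\tilde\xi)_x=\cF(\xi)_{x+e_i},\qquad\tilde\xi-\xi=\nabla k^{(i)}\ \text{ except on one edge of the core}.
\end{equation}
We find the unknown frequency by the vanishing discount method \cite{LPV}, that is, by solving
\begin{equation}\label{disc}
\nu\varphi=\cF(\hat\xi+\nabla\varphi),\qquad\varphi\in\ell^\infty\text{ symmetric},\quad0<\nu\le10 .
\end{equation}

\begin{lem}\label{lem:apriori}
Let $\epsilon_0>0$. If $\varsigma$ is small enough, independently of $\nu$, then every solution of \eqref{disc} with $\|\nabla\varphi\|_\infty\le\pi/12$ satisfies $\|\nu\varphi\|_\infty\le C\varsigma$ and $\|\nabla\varphi\|_\infty\le\epsilon_0$.
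\end{lem}

\begin{proof}
The field $\xi=\hat\xi+\nabla\varphi$ is a vortex field, and $(\nu-L_{\hat\xi,\xi})\varphi=\cF(\hat\xi)=O(\varsigma)$. Lemma~\ref{lem:res}(2) gives the first bound.

Consider any sequence of such solutions with $\varsigma\to0$. A pointwise limit $f$ of $\varphi-\varphi_0$ solves $\dv(\sin(\hat\xi+\nabla f)-\sin\hat\xi)=0$. This has the form in Lemma~\ref{lem:liou}: on the core $\nabla f=0$ by symmetry, so there we may take $e=1$. Hence $\nabla\varphi\to0$ pointwise. It remains to make this convergence uniform.

Let $S$ be a large square centred at $o$. Let $\epsilon_S$ be the supremum of $|\hat\xi|$ over the sites that lie outside $S$ or have a neighbour outside $S$. Fix $i$, and write $k,\hat k$ for the $i$th components of $\xi,\hat\xi$. Put $\tilde L=L_{\xi,\tilde\xi}$, with $\tilde\xi$ as in \eqref{shift}. By \eqref{F}--\eqref{disc},
\[
((\nu-\tilde L)k)_x=\nu\hat k_x+O(\varsigma K^{-2|x|})\qquad(x\notin S).
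\]
Put $g=(\nu+\one_S-\tilde L)(k\one_{S^c})$. The error from truncating $k$ has two parts. The nearest-neighbour part of $\tilde L$ involves only values of $k$ next to the boundary of $S$, and these have modulus at most $\epsilon_S+o(1)$. The remaining part of $\tilde L$ has norm $O(\varsigma)$ in $\cA$. Hence
\[
|g_x|\le\nu\epsilon_S+(C\epsilon_S+o(1))\sum_{y\in S}K^{-2|x-y|}\qquad\text{for all }x,
\]
with $C$ independent of $S$. By Lemma~\ref{lem:res}(2), the matrix $G=(\nu+\one_S-\tilde L)^{-1}$ has tame rows and satisfies $\nu G\one+G\one_S=\one$. Therefore
\[
|k|\one_{S^c}\le G|g|\le\epsilon_S+9(C\epsilon_S+o(1)).
\]
Thus $\limsup\|\nabla\varphi\|_\infty\le C\epsilon_S$, and $\epsilon_S\to0$ as $S$ grows.
\end{proof}

Fix $\epsilon_0<\pi/12$, to be decreased once more in Lemma~\ref{lem:lyap}. At $\nu=10$, the contraction principle solves \eqref{disc} with $\|\varphi\|_\infty\le C\varsigma$. As long as $\|\nabla\varphi\|_\infty<\pi/12$, we have $\|(\nu-L_\xi)^{-1}\|_{\infty\to\infty}\le\nu^{-1}$. The implicit function theorem then continues the solution in $\nu$, with $\|\partial_\nu\varphi\|_\infty\le C\nu^{-2}$. By Lemma~\ref{lem:apriori} the gradient never reaches $\pi/12$. So we obtain solutions $\varphi^\nu$ for all $\nu\in(0,10]$.

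Along a sequence $\nu\to0$ we have $\varphi^\nu-\varphi^\nu_0\to\varphi$ pointwise and $\nu\varphi_0^\nu\to\Omega_1$. By \eqref{F},
\begin{equation}\label{wave}
\xi=\hat\xi+\nabla\varphi,\qquad\cF(\xi)=\Omega_1,\qquad\|\nabla\varphi\|_\infty\le\epsilon_0 .
\end{equation}
This is our rotating wave. Since $|\kappa|\le C\beta$, we have $c_{xy}\ge\frac14$ off the core and $c_{xy}\ge-\delta$ on it. So Hypothesis~\ref{h3} holds, which proves the first assertion of Theorem~\ref{thm:rot}. We next supply the estimate used for Theorem~\ref{thm:rates}.

\begin{lem}\label{lem:l4}
If $\omega$ is constant, this wave satisfies $\|j\|_4+\|d-a^2\|_2\le C$.
\end{lem}

\begin{proof}
We use Meyers' argument \cite{Mey}. Write $j=a^2e\xi$, with $e_{xy}=e_{yx}\in[\frac12,1]$. Then $\dv(e\xi)=0$. The increments of $\arg(x-o)$ form a vortex field $\xi^{\circ}$, which lies in $\ell^p$ for every $p>2$.

The orthogonal projection $\mathbb P=\nabla\Delta^{-1}\dv$ is a matrix of discrete Riesz transforms, so it is bounded on $\ell^4$ of the edges. By interpolation, its norm on $\ell^p$ of the edges is less than $2$ for some $p\in(2,4]$. Hence $\gamma=\mathbb P((1-e)\gamma-e\xi^\circ)$ has a unique solution in $\ell^p$, and $\|\gamma\|_p\le C$. This solution is symmetric, has no circulation, and satisfies $\dv(e(\xi^\circ+\gamma))=0$. Lemma~\ref{lem:liou} gives $\xi=\xi^\circ+\gamma$, so $\|\xi\|_4\le C$.

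By \eqref{steady}, $0\le a-\bar r_x\le C\alpha(|\xi|_x^2+\sum_{y\sim x}(a-\bar r_y))$. Iterating this inequality gives $\|a-\bar r\|_2\le C$, and the lemma follows.
\end{proof}

\subsection{A Lyapunov Function for the Spiral}

Assume \eqref{twist}. Complex conjugation combined with a lattice reflection changes the sign of $\omega$, so we may take $\omega'(a)<0$, that is, $\kappa>0$. For $r=a+O(\alpha)$ we have $\omega'(r)=\omega'(a)(1+O(\sqrt\alpha))$. Proposition~\ref{prop:freq} therefore gives $\Omega_1>0$.

Below, $o(1)$ denotes a sequence that vanishes at infinity, and primed constants may depend on $\alpha$ and $\omega$. All matrices in the next proof have finite norm $\|\cdot\|_{(2)}$. They therefore preserve $o(1)$, and their algebraic identities hold on sequences of linear growth.

\begin{lem}\label{lem:lyap}
There is a sequence $V\ge0$ such that $V+\varphi$ is bounded and $PV\le V-c'$ outside a finite set.
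\end{lem}

\begin{proof}
\emph{Step 1: $\varphi$ is bounded above.} Let $R_\nu$ be the resolvent of Lemma~\ref{lem:res}(1) for $L_{\hat\xi,\hat\xi+\nabla\varphi^\nu}$. Equation \eqref{disc} becomes
\[
\varphi^\nu=(1-h\nu)R_\nu\varphi^\nu+hR_\nu\cF(\hat\xi).
\]
Along our sequence, eventually $\nu\sup\varphi^\nu\ge\Omega_1/2$. Since $\cF(\hat\xi)=o(1)$, we have $R_\nu\cF(\hat\xi)\le\Omega_1/4$ outside a finite set independent of $\nu$. Outside this set $\varphi^\nu\le\sup\varphi^\nu-h\Omega_1/4$. So $\varphi^\nu$ attains its supremum in the set, and the same is true of the limit $\varphi$.

\emph{Step 2: convexity of the dispersion relation.} Put $\mathcal G(\xi)=D\cF(\xi)\xi-\cF(\xi)$. Consider a constant field $k$ with components in $[-\frac\pi2,\frac\pi2]$. Then $\cF(k)=\Phi(E(k))$, where
\[
E(k)=\sum_i2(1-\cos k^{(i)}),\qquad\Phi(E)=\frac{\omega(\lambda^{-1}(\alpha E))-\omega(a)}\alpha .
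\]
We have $\Phi(0)=0$, $\Phi'=\kappa(1+O(\sqrt\alpha))$ and $k\cdot\partial_kE\ge\frac\pi2E$. Hence $\mathcal G(k)\ge0$ for small $\alpha$.

Return to the field \eqref{wave}, and put $Z=(\sum_i|\nabla k^{(i)}|^2)^{1/2}$. At a site $x$, compare $\xi$ with the constant field $(k^{(1)}_x,k^{(2)}_x)$. Since $D\mathcal G(\xi)\gamma=D^2\cF(\xi)(\xi,\gamma)$, estimate \eqref{F} and Lemma~\ref{lem:tame}(2) give $\mathcal G(\xi)\ge-CZ^*$. Therefore
\begin{equation}\label{drift}
L_\xi\varphi=\Omega_1+\mathcal G(\xi)-D\cF(\xi)\hat\xi\ge\Omega_1-CZ^*+o(1).
\end{equation}

\emph{Step 3: removing the error $Z^*$.} Let $R_\xi$ and $\Gamma_\xi$ be the objects of Lemma~\ref{lem:res} for $L_\xi$. As $\cF(\xi)$ is constant, \eqref{shift} and Taylor's theorem give $|L_\xi k^{(i)}|\le C(Z^*)^2+o(1)$. Also $|k^{(i)}|\le\epsilon_0+o(1)$. For $Q=\sum_i(k^{(i)})^2$ we obtain
\[
R_\xi L_\xi Q=\sum_iR_\xi\big(\Gamma_\xi(k^{(i)})+2k^{(i)}L_\xi k^{(i)}\big)\ge(c-C\epsilon_0)R_\xi Z^2+o(1).
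\]
These constants are independent of $\alpha$, $\omega$ and $\epsilon_0$, and we fix $\epsilon_0\le c/(2C)$. Put $V_1=-R_\xi(\varphi+M_0Q)$ and $g=L_\xi V_1$. Then $V_1+\varphi$ and $g$ are bounded. By \eqref{drift} and Lemma~\ref{lem:tame}(3),
\[
g\le-\Omega_1+C(R_\xi Z^2)^{1/2}-\tfrac c2M_0R_\xi Z^2+o(1)\le-\tfrac12\Omega_1+o(1),
\]
provided that the constant $M_0$ is large.

\emph{Step 4: passage from $L_\xi$ to $L$.} Put $\zeta=\bar r^{-1}Dr[\xi]\nabla V_1+\ii V_1$. Differentiating the definitions of $r[\xi]$ and $\cF(\xi)$ in the direction $\nabla V_1$ shows that $\cL\zeta=\ii g$. Let $V$ be the slow component $w$ of $\zeta$. Since $\operatorname{Re}\zeta$ is bounded and $H\one=0$, the difference $V-V_1$ is bounded. The slow component of $\ii g$ is $(1-JH)g$. So \eqref{diag} and \eqref{PL} give
\[
4\Lambda(PV-V)=RLV=R(1-JH)g .
\]
The matrix $R(1-JH)$ is stochastic, because $R|JH|\le C\alpha^2R$ and $H\one=0$. Hence the right side is at most $-\frac12\Omega_1+o(1)$. By Step 1 we may add a constant to make $V\ge0$.
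\end{proof}

\subsection{Completion of the Proof of Theorem~\ref{thm:rot}}

\emph{Shape.} The sequence $V$ has bounded gradient, and $\|P\|_{(2)}\le\frac32$. By Lemma~\ref{lem:lyap}, there is then a fixed $n$ such that every site $x$ outside the finite set has a site $y$ with $|y-x|\le n$ and $V_y\le V_x-c'/2$. Since $V\ge0$, repeating this move must end in the finite set. That takes at least $(|x|-C')/n$ moves. Thus $V$, and with it $-\varphi$, grows at least linearly in $|x|$. As $\bar\theta_x=\arg(x-o)+\varphi_x+O(1)$ and $\nabla\varphi$ is bounded, assertion (1) follows.

\emph{Linear convergence.} Put $U=e^{\gamma V}$, with $\gamma>0$ small. Then $U$ is tame, $U_x\le C'e^{|x|}$, and
\[
PU\le(1+\gamma(PV-V)+C'\gamma^2)U\le(1-c'\gamma/2)U+C' .
\]
We use Harris' theorem in the following form \cite[Theorem 1.2]{HM}. Suppose that $U\ge1$ and $PU\le\varrho_0U+C'$ with $\varrho_0<1$, and that on each sublevel set of $U$ the rows of $P$ dominate a common nonzero measure. Then $P$ has an invariant probability $\mu$ with $\langle\mu,U\rangle<\infty$, and there is $\varrho\in(0,1)$ such that $|P^nf-\langle\mu,f\rangle|\le C'\varrho^nU$ whenever $|f|\le U$.

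The theorem applies here, since the sublevel sets are finite and $P$ has positive entries. In particular case (B) holds. Let $\mathcal U=1+U/\langle\mu,U\rangle$ and $\|f\|_{\mathcal U}=\|f/\mathcal U\|_\infty$. The weight $\mathcal U$ is tame, and $\langle\mu,\mathcal U\rangle=2$. By \eqref{Pi}, $\sum p_n(\tau)\varrho^n\le e^{\sigma\phi(\varrho)}$, which decays exponentially. Hence $\Pi(\tau)$ converges in the operator norm of $\|\cdot\|_{\mathcal U}$ to the map $f\mapsto\langle\mu,f\rangle\one$. So does $e^{\tau L}=\Pi(\tau)(1-h'L)$. By \eqref{diag} we can fix $T$ such that
\[
\Pi(T)\mathcal U\le3\mathcal U,\qquad\|e^{T\cL}\zeta-\ii\langle\mu,w\rangle\one\|_{\mathcal U}\le\tfrac14\|\zeta\|_{\mathcal U}\quad\text{for all }\zeta\in\ell^\infty .
\]

\emph{Nonlinear convergence.} Let $\rho_n=\min_{\vartheta\in\mathbb R}\|\zeta(nT)-\ii\vartheta\one\|_{\mathcal U}$. The minimum is attained at some $\vartheta_n$ with $|\vartheta_n|\le\|\zeta(nT)\|_\infty\le C\eps$. Equation \eqref{pert} is invariant under constant phase shifts, so \eqref{rem} applies to $\zeta(nT+\cdot)-\ii\vartheta_n\one$. It gives
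\[
\rho_{n+1}\le(\tfrac14+3C\eps)\rho_n\le\tfrac12\rho_n ,
\]
after a reduction of $\eps_*$ that does not depend on $\alpha$ or $\omega$. Thus $\rho_n\le2^{-n}\eps$. By \eqref{dom},
\[
|\zeta(\tau)-\ii\vartheta_n\one|\le C'2^{-n}\eps\,\mathcal U\qquad(\tau\ge nT).
\]
Letting $\tau\to\infty$ at the site $0$ gives $|\psi_\infty-\vartheta_n|\le C'2^{-n}\eps$. Taking $n=\lfloor\tau/T\rfloor$ proves assertion (2).\qed

\section{Discussion}\label{sec:disc}

At weak coupling, a sign condition on the phase differences is enough for nonlinear stability in $\ell^\infty$, and the recurrence of one Markov chain decides the long-time behaviour. Rotating waves show both possibilities. For constant $\omega$, a localized perturbation diffuses away and leaves the phase unchanged. Under \eqref{twist}, however small $\omega'(a)$ is, the core selects a new phase and spreads it outward at a positive speed.

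Several questions remain. For $p>2$ we have proved the gradient rate \eqref{grad} only for plane waves and the rotating wave. For spirals we have not described the front that separates the new phase from the old one. Nor have we estimated the frequency shift, which the continuum results \cite{Hagan,ABS} suggest is exponentially small in $1/|\kappa|$. Finally, Theorem~\ref{thm:main} allows $\omega'$ of any size, but our construction of spirals needs it to be small, and all of our stability results need weak coupling.

\begin{thebibliography}{99}

\bibitem{ABS} M. Aguareles, I. Baldom\'a and T. M.-Seara, A rigorous derivation of the asymptotic wavenumber of spiral wave solutions of the complex Ginzburg--Landau equation, arXiv:2306.02191.

\bibitem{BNSZ} M. Beck, T. Nguyen, B. Sandstede and K. Zumbrun, Nonlinear stability of source defects in the complex Ginzburg--Landau equation, \emph{Nonlinearity} 27 (2014).

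\bibitem{B} J. J. Bramburger, Stable periodic solutions to Lambda-Omega lattice dynamical systems, arXiv:1909.12427. Our comments refer to the arXiv text.

\bibitem{B1} J. J. Bramburger, Rotating wave solutions to lattice dynamical systems I: The anti-continuum limit, arXiv:1603.02717.

\bibitem{B2} J. J. Bramburger, Rotating wave solutions to lattice dynamical systems II: Persistence results, arXiv:1805.12515.

\bibitem{B3} J. J. Bramburger, Stability of infinite systems of coupled oscillators via random walks on weighted graphs, arXiv:1805.02212.

\bibitem{B4} J. J. Bramburger, Ultracontractive properties for directed graph semigroups with applications to coupled oscillators, arXiv:1907.04779.

\bibitem{Chang} K. W. Chang, Singular perturbations of a general boundary value problem, \emph{SIAM J. Math. Anal.} 3 (1972).

\bibitem{DGK} D. Daners, J. Gl\"uck and J. B. Kennedy, Eventually positive semigroups of linear operators, \emph{J. Math. Anal. Appl.} 433 (2016).

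\bibitem{dR} B. de Rijk, Nonlinear stability and asymptotic behavior of periodic wave trains in reaction-diffusion systems against $C_{\mathrm{ub}}$-perturbations, \emph{Arch. Ration. Mech. Anal.} 248 (2024).

\bibitem{Erm} G. B. Ermentrout, Stable periodic solutions to discrete and continuum arrays of weakly coupled nonlinear oscillators, \emph{SIAM J. Appl. Math.} 52 (1992).

\bibitem{Hagan} P. S. Hagan, Spiral waves in reaction-diffusion equations, \emph{SIAM J. Appl. Math.} 42 (1982).

\bibitem{HM} M. Hairer and J. C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, in \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, Progr. Probab. 63, Birkh\"auser, 2011.

\bibitem{KT} H. Koch and D. Tataru, Well-posedness for the Navier--Stokes equations, \emph{Adv. Math.} 157 (2001).

\bibitem{KH} N. Kopell and L. N. Howard, Target pattern and spiral solutions to reaction-diffusion equations with more than one space dimension, \emph{Adv. in Appl. Math.} 2 (1981).

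\bibitem{LPV} P.-L. Lions, G. Papanicolaou and S. R. S. Varadhan, Homogenization of Hamilton--Jacobi equations, unpublished manuscript, 1987.

\bibitem{Mey} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963).

\bibitem{Nash} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958).

\bibitem{PE} J. E. Paullet and G. B. Ermentrout, Stable rotating waves in two-dimensional discrete active media, \emph{SIAM J. Appl. Math.} 54 (1994).

\bibitem{SS} B. Sandstede and A. Scheel, Spiral waves: linear and nonlinear theory, \emph{Mem. Amer. Math. Soc.} 285 (2023).

\bibitem{Th} V. Thom\'ee, Stability of difference schemes in the maximum-norm, \emph{J. Differential Equations} 1 (1965).

\end{thebibliography}

\end{document}
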